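\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\del}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\AI}{\mathbf{A_I}}

\title{An elementary proof of uniform recovery\\ for fusion frame sparse signals}
\author{Claude}
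\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $s$-sparse block signals whose blocks lie in $N$ given subspaces of dimension $k$ and coherence $\la$. Ayaz, Dirksen and Rauhut showed that mixed $\ell_1/\ell_2$-minimization recovers all such signals, stably and robustly, from about $(\log^2 s+\la s)(k+\log N)$ vector-valued subgaussian measurements. Their proof uses a generic chaining bound for suprema of chaos processes and the dual Sudakov inequality. We give a short proof that needs only the scalar inequalities of Khintchine and Bernstein and a net at a single scale. It gives the smaller bound $\la s(k+\log(eN/s))+\log N$. We also shorten the proof of their lower bound for scalar-valued measurements, and show by an example that $k$ cannot be deleted from the sufficient condition.
\end{abstract}

\section{Introduction}

A basic fact of compressive sensing is that about $s\log(eN/s)$ subgaussian measurements allow $\ell_1$-minimization to recover every $s$-sparse vector in $\R^N$ \cite{FoR13}. It has a well-known short proof, which combines concentration for a fixed vector with a union bound over a net \cite{BDDW08,MPT08}.

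In the fusion frame model of Boufounos, Kutyniok and Rauhut \cite{BKR11}, the entries of the signal are vectors $x_j$ from known $k$-dimensional subspaces $W_j\subset\R^d$, and one observes $m$ combinations $y_i=\sum_j a_{ij}x_j$. Ayaz, Dirksen and Rauhut \cite{ADR16} proved that fewer measurements suffice when the subspaces are nearly orthogonal. In their main theorem the sparsity $s$ is multiplied by the coherence $\la$ of the subspaces. Their proof applies the bound of Krahmer, Mendelson and Rauhut for suprema of chaos processes \cite{KMR14}, as sharpened in \cite{Dir15}. The resulting $\gamma_2$-functional is estimated by two entropy integrals, one of which requires the dual Sudakov inequality and Gaussian concentration. We are not aware of an earlier proof that avoids chaining.

In this paper we show that the short classical argument suffices, provided the diagonal is removed first. For a unit signal $\bx$, expanding the squares gives
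\begin{equation}\label{eq:split}
\frac1m\sum_{i=1}^m\|y_i\|_2^2-1
=\sum_{j=1}^N\underbrace{\Big(\frac1m\sum_{i=1}^m (a_{ij}^2-1)\Big)}_{D_j}\|x_j\|_2^2
+\underbrace{\frac1m\sum_{i=1}^m\sum_{j\neq \ell}a_{ij}a_{i\ell}\langle x_j,x_\ell\rangle}_{Q(\bx)} .
\end{equation}
Even for $\la=0$, the left-hand side can exceed a fixed constant with probability $e^{-Cm}$, so a direct union bound over a net gains nothing from incoherence. The first term on the right is responsible for this. But that term needs no net, since it is bounded by $\max_j|D_j|$ for all $\bx$ at once. The second term is an average of independent subexponential variables of size $O(\la)$. It exceeds a fixed constant with probability at most $2e^{-cm/\la}$, and a union bound over a net now produces the factor $\la$.

The main result is Theorem~\ref{thm:main}. Its proof consists of Section~\ref{sec:proof} and two standard deterministic facts, Proposition~\ref{prop:recovery} and Lemma~\ref{lem:net}, which we also prove. The only results quoted in it are Khintchine's and Bernstein's inequalities for sums of independent real random variables. Two further parts of the paper are not needed for this proof. Theorem~\ref{thm:necessary} gives a shorter route to the other principal result of \cite{ADR16}, a lower bound for scalar-valued measurements. Section~\ref{sec:k} disproves a conjecture from \cite{ADR16} on the role of $k$.

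The individual ingredients are known. Treating the column norms separately and decoupling the rest is a standard approach to matrices with independent columns; see \cite{ALPT11} and \cite[Section~5.5]{Ver12}. Decoupling by a random subset is used in \cite{BT87}. Lemma~\ref{lem:offdiag} follows from a weak form of the Hanson--Wright inequality \cite{HW71,RV13}, which we prove directly. Kane and Nelson \cite{KN14} exploit small off-diagonal coefficients in a similar way for sparse embeddings. The estimate $\sum_{j\ne\ell}\langle x_j,x_\ell\rangle^2\le\la^2$ appears in \cite{ADR16} itself, where it bounds the metric in which the chaining takes place. Our contribution is the observation that splitting the random process, rather than the metric, makes the chaining unnecessary.

\subsection{The fusion frame sparsity model}

We use the setting of \cite{ADR16}. Let $N\ge2$, write $[N]=\{1,\dots,N\}$, and let $W_1,\dots,W_N\subset\R^d$ be nonzero subspaces of dimension at most $k$. No frame bounds are assumed. Signals belong to
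\[
\cH=\{\bx=(x_j)_{j=1}^N : x_j\in W_j \text{ for all } j\}\subset\R^{dN},
\]
which carries the Euclidean norm $\|\bx\|_2$ and the mixed norm $\|\bx\|_{2,1}=\sum_j\|x_j\|_2$. A signal is \emph{$s$-sparse} if at most $s$ of its blocks are nonzero, and $\cH_s$ is the set of such signals. For $S\subset[N]$, let $\bx_S$ be the signal obtained by setting the blocks outside $S$ to zero. For $s\in[N]$, the distance from $\bx$ to the $s$-sparse vectors in the mixed norm is
\[
\sigma_s(\bx)_1=\min_{|S|=s}\|\bx_{S^c}\|_{2,1}.
\]
With $P_j$ the orthogonal projection onto $W_j$, the \emph{coherence} is $\la=\max_{j\ne\ell}\|P_jP_\ell\|_{2\to2}\in[0,1]$. It enters the proof only through
\begin{equation}\label{eq:coherence}
|\langle x_j,x_\ell\rangle|\le\la\|x_j\|_2\|x_\ell\|_2\qquad(\bx\in\cH,\ j\ne\ell).
\end{equation}
The letters $c,C,C_0$ denote positive universal constants, and $\|X\|_{L_p}=(\E|X|^p)^{1/p}$.

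\section{Recovery from scalar-valued measurements}

Let $\bPhi\in\R^{m'\times dN}$ be any matrix. Given data $\by$ and a noise level $\eta\ge0$, we reconstruct the signal by solving
\begin{equation}\label{eq:program}
\min_{\bz\in\cH}\|\bz\|_{2,1}\quad\text{subject to}\quad\|\bPhi\bz-\by\|_2\le\eta .
\end{equation}

\subsection{A sufficient condition}

\begin{definition}
The restricted isometry constant $\del_s=\del_s(\bPhi)$ is the maximum of $\big|\|\bPhi\bx\|_2^2-1\big|$ over all $\bx\in\cH_s$ with $\|\bx\|_2=1$.
\end{definition}

It is known that a small value of $\del_{2s}$ guarantees recovery \cite{EM09,BKR11}. Since the threshold does not matter here, a brief proof is possible. It uses the decomposition of Cand\`es, Romberg and Tao \cite{CRT06} to extend a bound on a quadratic form from sparse vectors to all vectors, in the spirit of \cite{LW12}.

\begin{proposition}\label{prop:recovery}
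Let $s\in[N]$ and $\del_{2s}(\bPhi)\le1/16$. If $\bx\in\cH$ and $\|\bPhi\bx-\by\|_2\le\eta$, then every minimizer $\hat\bx$ of \eqref{eq:program} satisfies
\begin{equation}\label{eq:errors}
\|\bx-\hat\bx\|_2\le\frac{2\sigma_s(\bx)_1}{\sqrt s}+8\eta
\qquad\text{and}\qquad
\|\bx-\hat\bx\|_{2,1}\le6\sigma_s(\bx)_1+16\sqrt s\,\eta .
\end{equation}
\end{proposition}

\begin{proof}
Put $\bh=\hat\bx-\bx$ and $\sigma=\sigma_s(\bx)_1$, and let $S$ index the $s$ largest blocks of $\bx$. Then $\|\bPhi\bh\|_2\le2\eta$. Since $\|\bx+\bh\|_{2,1}\le\|\bx\|_{2,1}$, the triangle inequality gives $\|\bh_{S^c}\|_{2,1}\le\|\bh_S\|_{2,1}+2\sigma$, and so
\begin{equation}\label{eq:cone}
\|\bh\|_{2,1}\le2\sqrt s\,\|\bh\|_2+2\sigma .
\end{equation}
Write $\bh=\bh^0+\bh^1+\cdots$, where $\bh^0$ holds the $s$ largest blocks of $\bh$, $\bh^1$ the next $s$, and so on. For $r\ge1$, each block of $\bh^r$ has norm at most $\|\bh^{r-1}\|_{2,1}/s$. Hence
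\[
\sum_{r\ge0}\|\bh^r\|_2\le\|\bh\|_2+\frac{\|\bh\|_{2,1}}{\sqrt s}\le3\|\bh\|_2+\frac{2\sigma}{\sqrt s}.
\]
Any two of the $\bh^r$ span a subspace contained in $\cH_{2s}$. On it, the symmetric bilinear form $\langle\bu,\bv\rangle-\langle\bPhi\bu,\bPhi\bv\rangle$ has norm at most $1/16$. Summing over all pairs, we get
\[
\|\bh\|_2^2\le\|\bPhi\bh\|_2^2+\frac1{16}\Big(\sum_{r\ge0}\|\bh^r\|_2\Big)^2,
\qquad\text{so}\qquad
\|\bh\|_2\le2\eta+\frac34\|\bh\|_2+\frac{\sigma}{2\sqrt s}.
\]
This rearranges to the first bound in \eqref{eq:errors}. The second then follows from \eqref{eq:cone}.
\end{proof}

\subsection{A necessary condition}

\begin{theorem}\label{thm:necessary}
Let $s\in[N]$ and $\dim W_j=k$ for all $j$. Suppose that each $\bx\in\cH_{4s}$ is a minimizer of \eqref{eq:program} with $\by=\bPhi\bx$ and $\eta=0$. Then
\[
m'\ge\frac{s}{\log 9}\log\Big(\frac N{8s}\Big)+\frac{sk}2 .
\]
\end{theorem}

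This contains \cite[Theorem~2.4]{ADR16}, which has $32$ in place of $8$ and $\log(3/2)/\log 9\approx0.18$ in place of $1/2$. There, both terms come from one packing, built from spherical shells and Gilbert--Varshamov codes. It is easier to bound $m'$ by each term separately. The term $sk$ is a dimension count, and the logarithmic term follows from the volume argument of \cite{FPRU10} for ordinary sparse vectors. We need the usual volumetric estimate.

\begin{lemma}\label{lem:net}
Let $U$ be a subset of the unit ball of an $n$-dimensional normed space and let $t>0$. Then $U$ contains a set of at most $(1+2/t)^n$ points, called a $t$-net, such that each point of $U$ is within distance $t$ of one of them.
\end{lemma}

\begin{proof}
Take a maximal subset of $U$ with mutual distances greater than $t$. The balls of radius $t/2$ around its points are disjoint and lie in the ball of radius $1+t/2$. Compare volumes.
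\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
If $\bx\in\cH_{4s}$ and $\bPhi\bx=0$, then $0$ is feasible, so $\bx=0$. As $\cH_{4s}$ contains a subspace of dimension $sk$, we get $m'\ge sk$. It remains to show that $3^{m'}\ge(N/(8s))^s$, since the theorem is the average of these two bounds on $m'$. We may assume $N>8s$.

Give $\bPhi\cH$ the quotient norm $\|\by\|=\min\{\|\bz\|_{2,1}:\bz\in\cH,\ \bPhi\bz=\by\}$. By hypothesis, $\|\bPhi\bx\|=\|\bx\|_{2,1}$ on $\cH_{4s}$. Fix $\bu\in\cH$ whose blocks are all unit vectors. For $I,J\subset[N]$ of size $2s$,
\[
\|\bPhi\bu_I\|=2s,\qquad\|\bPhi\bu_I-\bPhi\bu_J\|=4s-2|I\cap J| .
\]
Apply Lemma~\ref{lem:net} with $t=1$ to the points $\bPhi\bu_I/(2s)$. It yields at most $3^{m'}$ sets $J$ such that every $I$ has at least $s$ elements in common with one of them. For a fixed $J$, the proportion of sets $I$ with $|I\cap J|\ge s$ is at most $\binom{2s}{s}(2s/N)^s\le(8s/N)^s$. Thus $3^{m'}(8s/N)^s\ge1$.
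\end{proof}

\section{Recovery from vector-valued measurements}

For $A=(a_{ij})\in\R^{m\times N}$, let $\AI=A\otimes I_d$, so that $\AI\bx=(\sum_ja_{ij}x_j)_{i=1}^m$. We call $A$ an \emph{$\al$-subgaussian matrix} if its entries are independent, have mean zero and variance one, and satisfy $\bP(|a_{ij}|>t)\le2e^{-t^2/(2\al^2)}$ for all $t>0$. Integrating this tail bound gives $1\le4\al^2$.

\subsection{The known uniform recovery result}

The main theorem of Ayaz, Dirksen and Rauhut \cite[Theorem~3.2]{ADR16} asserts the conclusions of Theorem~\ref{thm:main} below, with unspecified universal constants in \eqref{eq:errors}, under the condition
\begin{equation}\label{eq:ADR}
m\ge C\al^4\max\big\{(\log^2 s+\la s)(k+\log N),\ \log(\eps^{-1})\big\}.
\end{equation}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $W_1,\dots,W_N\subset\R^d$ have dimension at most $k$ and coherence $\la$, and let $A\in\R^{m\times N}$ be an $\al$-subgaussian matrix. Let $s\in[N]$ and $\eps\in(0,1)$, and suppose that
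\begin{equation}\label{eq:main}
m\ge C\al^4\Big(\la s\big(k+\log(eN/s)\big)+\log(N/\eps)\Big).
\end{equation}
Then, with probability at least $1-\eps$, the following holds for $\bPhi=\frac1{\sqrt m}\AI$. For all $\bx\in\cH$, $\eta\ge0$ and $\by$ with $\|\bPhi\bx-\by\|_2\le\eta$, every minimizer $\hat\bx$ of \eqref{eq:program} satisfies the error bounds \eqref{eq:errors}. In particular, every $\bx\in\cH_s$ is the unique minimizer of $\|\bz\|_{2,1}$ among all $\bz\in\cH$ with $\AI\bz=\AI\bx$.
\end{theorem}

\begin{remark}\label{rem:compare}
For $s\ge2$ we have $k+\log(eN/s)\le2(k+\log N)$ and $3\log^2s\ge1$. The bracket in \eqref{eq:main} is therefore at most four times the maximum in \eqref{eq:ADR}, and Theorem~\ref{thm:main} contains the theorem of \cite{ADR16}.

For $s=1$, the factor $\log^2s$ in \eqref{eq:ADR} has to be read as $\max\{1,\log^2s\}$, and then the same comparison applies. Read literally, that case is false. Indeed, let the $W_j$ be the coordinate axes of $\R^N$, so that $\la=0$ and \eqref{eq:ADR} does not involve $N$. Let the entries of $A$ equal $0,\sqrt2,-\sqrt2$ with probabilities $\frac12,\frac14,\frac14$. For fixed $m$ and $N\to\infty$, the matrix $A$ has a zero column with probability tending to one, and a nonzero signal supported there is not recovered.
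\end{remark}

Apart from its simpler proof, Theorem~\ref{thm:main} replaces the term $(k+\log N)\log^2s$ in \eqref{eq:ADR} by $\log N$. Other earlier results do not seem to yield it. The condition $m\gtrsim s\log(eN/s)$ from \cite{BKR11} does not improve as $\la$ decreases, though it remains preferable when $\la k$ is large. Ayaz \cite{Aya18} controls Bernoulli matrices on one fixed support by the matrix Bernstein inequality, using $m\gtrsim(1+\la s)\log(2sk/\eps)$ measurements. A union bound over the supports makes this quadratic in $s$. For $k=1$, the restriction of $\AI$ to $\cH$ is a Khatri--Rao product. The bounds for such products in \cite{KM17} assume that both factors are restricted isometries or that both are random.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

By Proposition~\ref{prop:recovery}, it is enough to bound the restricted isometry constants of $\frac1{\sqrt m}\AI$. We use two textbook inequalities.

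\emph{Khintchine's inequality} \cite[Corollary~5.12]{Ver12}. If $(\xi_1,\dots,\xi_N)$ is a row of an $\al$-subgaussian matrix, then with $K=C_0\al$,
\begin{equation}\label{eq:khintchine}
\Big\|\sum_jb_j\xi_j\Big\|_{L_p}\le K\sqrt p\,\|b\|_2\qquad(b\in\R^N,\ p\ge2).
\end{equation}
We take $C_0\ge2$, so that $K\ge1$.

\emph{Bernstein's inequality} \cite[Proposition~5.16]{Ver12}. If $X_1,\dots,X_m$ are independent, have mean zero and satisfy $\|X_i\|_{L_p}\le Lp$ for all $p\ge2$, then
\begin{equation}\label{eq:bernstein}
\bP\Big(\Big|\frac1m\sum_{i=1}^mX_i\Big|\ge t\Big)\le2\exp\Big(-cm\min\Big\{\frac{t^2}{L^2},\frac tL\Big\}\Big)\qquad(t>0).
\end{equation}

The next lemma is the only place where incoherence is used.

\begin{lemma}\label{lem:offdiag}
Let $(\xi_1,\dots,\xi_N)$ be as above and let $\bx\in\cH$ with $\|\bx\|_2=1$. Then
\[
\Big\|\sum_{j\ne\ell}\xi_j\xi_\ell\langle x_j,x_\ell\rangle\Big\|_{L_p}\le4K^2\la p\qquad(p\ge2).
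\]
\end{lemma}

\begin{proof}
For $I\subset[N]$, put $Z_I=\sum_{j\in I}\xi_jY_j$, where $Y_j=\sum_{\ell\notin I}\xi_\ell\langle x_j,x_\ell\rangle$. Each ordered pair $j\ne\ell$ occurs in $Z_I$ for a quarter of all sets $I$, so the sum in the lemma is four times the average of the $Z_I$. Fix $I$. We apply \eqref{eq:khintchine} conditionally on $(\xi_\ell)_{\ell\notin I}$, then the triangle inequality in $L_{p/2}$, then \eqref{eq:khintchine} again, and finally \eqref{eq:coherence}:
\[
\|Z_I\|_{L_p}^2\le K^2p\,\Big\|\sum_{j\in I}Y_j^2\Big\|_{L_{p/2}}
\le K^2p\sum_{j\in I}\|Y_j\|_{L_p}^2
\le K^4p^2\sum_{j\in I,\,\ell\notin I}\langle x_j,x_\ell\rangle^2
\le K^4p^2\la^2.\qedhere
\]
\end{proof}

By the comparison in Remark~\ref{rem:compare}, the following result also contains the restricted isometry theorem \cite[Theorem~4.4]{ADR16}.

\begin{theorem}\label{thm:FRIP}
Let $W_1,\dots,W_N$, $A$, $s$ and $\eps$ be as in Theorem~\ref{thm:main}, and let $\del\in(0,1)$. Then $\bP\big(\del_s(\frac1{\sqrt m}\AI)\ge\del\big)\le\eps$ whenever
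\begin{equation}\label{eq:FRIP}
m\ge C\al^4\del^{-2}\Big(\la s\big(k+\log(eN/s)\big)+\log(N/\eps)\Big).
\end{equation}
\end{theorem}

\begin{proof}
By the identity \eqref{eq:split},
\[
\del_s\le\max_{j\in[N]}|D_j|+\max_{\bx\in\cH_s,\ \|\bx\|_2=1}|Q(\bx)| .
\]
Set $\tau=\del/(16K^2)\le1$ and $u=cm\tau^2$, with $c$ from \eqref{eq:bernstein}.

\emph{The diagonal part.} By \eqref{eq:khintchine}, $\|a_{ij}^2-1\|_{L_p}\le\|a_{ij}\|_{L_{2p}}^2+1\le3K^2p$. So \eqref{eq:bernstein} gives
\[
\bP(|D_j|\ge\del/2)\le2e^{-u}\qquad(j\in[N]).
\]

\emph{The off-diagonal part.} If $\la=0$, then $Q$ vanishes on $\cH$ and the second term in \eqref{eq:union} below is absent. Let $\la>0$. For a fixed unit vector $\bx\in\cH$, the variable $Q(\bx)$ is an average of $m$ independent mean-zero variables of the form in Lemma~\ref{lem:offdiag}. Since $\tau,\la\le1$, inequality \eqref{eq:bernstein} gives
\[
\bP(|Q(\bx)|\ge\del/4)\le2\exp\Big(-cm\min\Big\{\frac{\tau^2}{\la^2},\frac\tau\la\Big\}\Big)\le2e^{-u/\la}.
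\]

\emph{The net.} For $|S|=s$, the signals supported in $S$ form a space of dimension at most $sk$. By Lemma~\ref{lem:net}, its unit sphere has a $\frac14$-net with at most $9^{sk}$ points. Let $M$ be the maximum of $|Q|$ on this sphere. Since $Q$ is a quadratic form, a point $\bx$ of the sphere and its nearest net point $\bz$ satisfy
\[
|Q(\bx)-Q(\bz)|\le M\|\bx-\bz\|_2\|\bx+\bz\|_2\le M/2 .
\]
Hence $M$ is at most twice the maximum of $|Q|$ on the net.

There are at most $(eN/s)^s$ sets $S$, so the union bound yields
\begin{equation}\label{eq:union}
\bP(\del_s\ge\del)\le2Ne^{-u}+2\Big(\frac{eN}s\Big)^s9^{sk}e^{-u/\la}.
\end{equation}
Each term is at most $\eps/2$ once $u\ge\la s\big(k\log9+\log(eN/s)\big)+\log(4N/\eps)$. This follows from \eqref{eq:FRIP} if $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:FRIP} with $\del=1/16$ and with $\min\{2s,N\}$ in place of $s$, which at most doubles the bracket in \eqref{eq:FRIP}. Under \eqref{eq:main} we obtain $\del_{2s}\le1/16$ with probability at least $1-\eps$, and Proposition~\ref{prop:recovery} gives \eqref{eq:errors}. Exact recovery is the case $\eta=\sigma_s(\bx)_1=0$.
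\end{proof}

\section{The dependence on the subspace dimension}\label{sec:k}

It was conjectured in \cite[Remark~4.5]{ADR16} that $k$ can be removed entirely from the sufficient condition. The following example shows that this is not possible.

\begin{proposition}\label{prop:k}
Let $m$ be large and $s=N=m^4$. There are $k,d$ and $k$-dimensional subspaces $W_1,\dots,W_N\subset\R^d$ with $\la s\le8\sqrt{m\log N}$ for which the following holds. If $A\in\R^{m\times N}$ has independent uniform $\pm1$ entries, then $\AI$ annihilates a nonzero element of $\cH_s$, with probability tending to one as $m\to\infty$.
\end{proposition}

\begin{proof}
Call a matrix $B\in\{\pm1\}^{m\times N}$ with columns $b_j$ \emph{good} if
\[
\|N^{-1}BB^{\top}-I_m\|_{2\to2}\le\frac1{2\sqrt m}
\qquad\text{and}\qquad
\max_{j\ne\ell}|\langle b_j,b_\ell\rangle|\le3\sqrt{m\log N}.
\]
The squared Frobenius norm of $N^{-1}AA^\top-I_m$ has mean at most $m^2/N$, so $A$ fails the first condition with probability at most $4/m$. By Hoeffding's bound $2e^{-t^2/(2m)}$ for the tail of a sum of $m$ random signs, it fails the second with probability at most $N^{-2}$. Thus $A$ is good with probability tending to one.

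For good $B$, let $\Pi_B=I_N-B^\top(BB^\top)^{-1}B$ be the orthogonal projection onto $\ker B$. Since $\|N(BB^\top)^{-1}-I_m\|_{2\to2}\le1/\sqrt m$, the entries of $\Pi_B$ differ from those of $I_N-B^\top B/N$ by at most $\sqrt m/N$. So its diagonal entries are at least $1/2$, and its other entries are at most $4\sqrt{m\log N}/N$ in absolute value. As $\Pi_B$ is the Gram matrix of its own columns $\Pi_Be_j$, the lines they span have coherence at most $8\sqrt{m\log N}/N$. The same bound holds for the orthogonal sums
\[
W_j=\bigoplus_{B\text{ good}}\operatorname{span}(\Pi_Be_j)\ \subset\ \bigoplus_{B\text{ good}}\R^N .
\]
If $A$ is good, let $x_j$ equal $\Pi_Ae_j$ in the summand $B=A$ and zero in the others. Then $\bx$ is a nonzero element of $\cH=\cH_s$, and $\AI\bx=0$ because $\Pi_AA^\top=0$.
\end{proof}

In this example $(\log^2s+\la s)\log N=O(\sqrt m\log^{3/2}m)=o(m)$. Hence, for fixed $\eps$ and large $m$, condition \eqref{eq:ADR} with $k$ deleted holds, while both uniform recovery and the restricted isometry property fail. The dimension $k$ is exponentially large here, so the example leaves open whether a logarithmic dependence on $k$ suffices.

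\end{document}
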